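\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}

\newtheorem{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{Count splitting without an information trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Count splitting divides a single-cell RNA sequencing dataset into a training set, used to cluster the cells, and a test set, used to compare genes across the clusters. It accommodates any clustering algorithm, but information spent on clustering is lost for testing, and the overdispersion of each gene must be known. We show that both costs can be avoided when there are many genes. We repeat $M$-fold count splitting, give each cell its label from a randomly chosen run, and use the held-out folds to correct the full-data cluster totals. The result is a single partition whose expected misclassification rate equals that of the algorithm on a fraction $1-1/M$ of the data. With enough repetitions, all but $O(M)$ genes have essentially the estimation error that they would have if the partition had been chosen without them and \emph{all} of their counts had been kept for testing. This holds for every clustering algorithm, with no assumption of stability or cluster separation. Intervals of the classical width therefore attain nominal coverage across genes, and false discoveries can be controlled. The overdispersion may be estimated from the same data. If the number of cells is of the order of the number of genes, then a consistent estimate is enough, and one exists that does not use the clusters.
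\end{abstract}

\section{Introduction}

In a single-cell RNA sequencing (scRNA-seq) experiment on $n$ cells and $p$ genes, $X_{ij}$ is the number of molecules of gene $j$ detected in cell $i$. The counts are usually modeled as independent negative binomial variables, with means $\mu_{ij}$ that depend on the unobserved state of each cell and with one overdispersion parameter $b_j$ per gene. Because cell types must be estimated from the counts, the following problem arises in a large share of studies.

\begin{example}\label{ex:de}
We cluster the cells. For every gene, we then want a confidence interval for the difference in mean expression between two of the clusters.
\end{example}

Classical intervals undercover here, because the clusters were fitted to the same noise that the intervals are meant to account for \citep{review}. Neufeld, Popp, Gao, Battle and Witten \citep{nbcs} proposed \emph{negative binomial count splitting}, which decomposes $X$ into $M$ independent folds. One can cluster the sum of $M-1$ folds by any method and carry out inference on the remaining fold. Their work leaves two questions open.

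The first is whether the information has to be divided. The test fold holds a fraction $1/M$ of the Fisher information \citep[Theorem 5]{nbcs}. With $M=2$ the clustering sees half of the data, and with $M=10$ the intervals are more than three times as wide as classical ones. One would like to rotate the folds and pool the results, a possibility that is left for future work in \citep[Section 4.3]{nbcs}. The difficulty is that each test fold helps to determine the clusters used with every other fold. The $M$ statistics are dependent in a way that varies with the algorithm, and they refer to $M$ different partitions.

The second is whether $b_j$ has to be known. The folds are independent only if the true value is used. In practice it is estimated from $X$, and Hivert et al.\ \citep{hivert} argue that this is circular, since a good estimate seems to require the clusters.

We answer both questions when the number of genes is large. Our procedure, \emph{repeated count splitting}, needs only the output of the clustering algorithm. It reports one partition, each of whose labels is distributed as it would be if the algorithm were run on a fraction $1-1/M$ of the data. It also reports estimates that, for almost all genes, are as precise as those from a second, independent experiment at full depth. We may let $M\to\infty$, provided that $M/p\to0$. So the clustering and the inference can each have asymptotically all of the information.

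The explanation is that all genes share one clustering. Once the clustering is averaged over random splits, the influences of the $p$ genes on it add up to $O(M)$, whatever the algorithm does. A typical gene has little influence. This alone is not enough, because a small influence on each of $n$ cells can still bias a comparison by order $\sqrt{n/p}$ standard errors. The held-out folds remove that bias, and they do so at a negligible cost in variance.

Section~\ref{sec:background} reviews count splitting and related work. Section~\ref{sec:method} gives the procedure and the main theorems. Section~\ref{sec:de} applies them to Example~\ref{ex:de}, and Section~\ref{sec:disc} describes their limits. Proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{A review of negative binomial count splitting}

Write $\NB(\mu,b)$ for the negative binomial law with mean $\mu$ and variance $\mu+\mu^2/b$. The case $b=\infty$ is the Poisson law. Let $X_j$ be the $j$th column of $X$, and let $X_{-j}$ be the other columns. We study a fixed set $J$ of $N$ genes, which may be all of them.

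\begin{assumption}\label{ass}
The columns of $X$ are independent. For $j\in J$, the entries of $X_j$ are independent and $X_{ij}\sim\NB(\mu_{ij},b_j)$, where $0<\mu_-\le\mu_{ij}\le\mu_+$ and $b_j\ge b_->0$.
\end{assumption}

The means are otherwise arbitrary. They may reflect cell types, trajectories or size factors, and random latent variables are handled by conditioning on them. Genes outside $J$ may follow any distribution. For $j\in J$ we write $Z_{ij}=X_{ij}-\mu_{ij}$ and $\sigma_{ij}^2=\Var(X_{ij})$, and we set $\sigma^2=\mu_++\mu_+^2/b_-$. The letter $C$ denotes constants that depend only on $\mu_-$, $\mu_+$ and $b_-$.

\begin{algorithm}[Count splitting into $M$ equal folds \citep{nbcs}]\label{alg:cs}
Given $M\ge2$ and $b_1',\ldots,b_p'$, draw $(X_{ij}^{(1)},\ldots,X_{ij}^{(M)})$ from the Dirichlet-multinomial law with total $X_{ij}$ and parameters $(b_j'/M,\ldots,b_j'/M)$, independently over $i$ and $j$. If $b_j'=\infty$, use the multinomial law with equal probabilities. Set $X^{(-m)}=X-X^{(m)}$.
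\end{algorithm}

\begin{theorem}[{\citep[Theorem 2]{nbcs}; see also \citep{joe,thinning}}]\label{thm:nbcs}
If $X_{ij}\sim\NB(\mu_{ij},b_j)$ and $b_j'=b_j$, then $X_{ij}^{(1)},\ldots,X_{ij}^{(M)}$ are independent $\NB(\mu_{ij}/M,b_j/M)$ variables.
\end{theorem}

\subsection{Related work}

Conditional tests cluster the full data and then condition on the outcome. They have been developed for Gaussian data \citep{gao,chengao}. Data carving reuses part of the training information \citep{fithian}, but its intervals can be as long as those from splitting \citep{kl}. Orthogonalization \citep{orth} drops the parametric model, but still selects on a noisy copy of the data. Feature cross-fitting \citep{jha} tests each gene against clusters computed from other genes. It needs no model and uses all of a gene's counts, but different genes are then compared across different partitions. See \citep{review} for a survey. We know of no earlier method that allows any algorithm, reports a single partition, and attains the classical interval width at a vanishing cost to the clustering.

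Several ideas in our proofs come from elsewhere. Central limit theorems for cross-validation usually assume a stable algorithm \citep{bayle}. Soloff, Barber and Willett \citep{soloff} showed that averaging over random subsamples makes any algorithm stable, and Chen, Syrgkanis and Austern \citep{csa} used bagging to avoid sample splitting in semiparametric estimation. Inequality \eqref{eq:budget} below is a version of this stability bound, with genes as the units. Bellec and Zhang \citep{bz} proved normality for most coordinates of debiased convex estimators by bounding a sum of influences. Our bias correction is a relative of covariance penalties and the coupled bootstrap \citep{efron,olt}. The rounding in Section~\ref{sec:b} is borrowed from work on replicable algorithms \citep{ilps}.

\section{Repeated count splitting}\label{sec:method}

A clustering algorithm $\cA$ is any map from count matrices to label vectors in $\{1,\ldots,K\}^n$. It may be randomized, with an independent seed for each run. It includes all preprocessing, as well as the rule by which the clusters are named. We return to naming in Section~\ref{sec:labels}. The results of this section are proved in Appendix~\ref{app:method}.

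\subsection{Algorithm and main result}

\begin{algorithm}[Repeated count splitting]\label{alg:rcs}
Choose a number of folds $M\ge2$ and a number of repetitions $R\ge1$.
\begin{enumerate}
\item For $r=1,\ldots,R$, independently apply Algorithm~\ref{alg:cs} to $X$, obtaining folds $X^{(r,1)},\ldots,X^{(r,M)}$.
\item For each pair $(r,m)$, compute the clustering $c^{(r,m)}=\cA(X-X^{(r,m)})$.
\item Independently for each cell $i$, draw a pair $(r,m)$ uniformly at random and set $\hat c_i=c_i^{(r,m)}$.
\item Report the clustering $\hat c$ and, for each cluster $k$ and gene $j$, the corrected total
\begin{equation}\label{eq:Shat}
\hat S_{kj}=\sum_{i:\,\hat c_i=k}X_{ij}-\frac1R\sum_{r=1}^R\sum_{m=1}^M\ \sum_{i:\,c_i^{(r,m)}=k}\Big(\frac{X_{ij}}{M}-X_{ij}^{(r,m)}\Big).
\end{equation}
\end{enumerate}
\end{algorithm}

The first term in \eqref{eq:Shat} is the usual total, computed from all of the data. The second term measures how much the full data and the held-out folds disagree about the clusters. The target is the expected total over the reported cluster, $S_{kj}=\sum_{i:\hat c_i=k}\mu_{ij}$. We collect the scaled errors for gene $j$ in the vector
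\[
W_j=n^{-1/2}\big(\hat S_{kj}-S_{kj}\big)_{k=1,\ldots,K}.
\]

For a clustering $c$, let $A(c)$ be the $K\times n$ matrix with entries $n^{-1/2}\one\{c_i=k\}$. If $c$ were chosen without gene $j$, then we could use the uncorrected full-data totals, and the scaled error would be $A(c)Z_j$. This is our benchmark. Let $d(c,c')$ be the fraction of cells on which two clusterings differ, and let $\|\cdot\|$ be the Euclidean or Frobenius norm.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and suppose that $b_j'=b_j$ for $j\in J$. For every algorithm $\cA$, the output of Algorithm~\ref{alg:rcs} has the following properties.
\begin{enumerate}
\item For each cell $i$, the label $\hat c_i$ has the same distribution as $\cA(X^{(-1)})_i$.
\item $\E\|W_j\|^2\le(M+1)\sigma^2$ for each $j\in J$, and $N^{-1}\sum_{j\in J}\E\|W_j\|^2\le(2+M/N)\sigma^2$.
\item Partition $J$ into groups of at most $g$ genes. On an extension of the probability space, each group $G$ has a clustering $\tilde c^{G}$ that is independent of $(X_j)_{j\in G}$ and satisfies, for all $\zeta\in(0,1]$,
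\begin{equation}\label{eq:main}
\sum_G\sum_{j\in G}\PP\Big\{\|W_j-A(\tilde c^G)Z_j\|>\zeta\ \text{ or }\ d(\hat c,\tilde c^G)>\zeta\Big\}\le\frac{CK\cB}{\zeta^4},
\qquad \cB=gM+\frac NR+\frac N{n^2}.
\end{equation}
\end{enumerate}
\end{theorem}

The first statement says that $\hat c$ has the same expected misclassification rate, against any fixed labeling, as the algorithm has on a fraction $1-1/M$ of the data.

The second statement holds even for $R=1$. If all of the variances equal $\sigma^2$, then the benchmark has mean squared error $\sigma^2$ and a single test fold has mean squared error $M\sigma^2$. One round of cross-validation already brings the average over genes to at most $(2+M/N)\sigma^2$. No gene does appreciably worse than it would with a single fold.

The third statement is the main result. Take $g=1$. Apart from a set of exceptional genes, the error for gene $j$ is within $\zeta$ of the benchmark error for a clustering that is independent of that gene and nearly equal to $\hat c$. If $R$ and $n^2$ are at least $N/M$, then the expected number of exceptions is $O(KM/\zeta^4)$, \emph{however large $n$ and $p$ are}. A small \emph{proportion} of exceptions needs only that $R$, $n$ and $N/M$ are large. If $\cA$ is invariant to the order of the genes and the genes in $J$ are identically distributed, then by symmetry each gene has the same small probability of being an exception.

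There is no conflict with the additivity of Fisher information. Given a training set, only a fraction $1/M$ of the information remains. But Algorithm~\ref{alg:rcs} does not condition on any training set.

\subsection{The role of the parameter $b_j'$}\label{sec:b}

We next allow the overdispersion to be estimated from the data that are being split. For each gene let $\hat b_j\in(0,\infty)$ be any estimator computed from $X_j$. Choose $\delta>0$, draw independent $u_j\sim\mathrm{Unif}(0,1)$, and
\begin{equation}\label{eq:round}
\text{let $\log b_j'$ be the point of the grid $\delta(\mathbb Z+u_j)$ that is nearest to $\log\hat b_j$.}
\end{equation}
If the estimation error is much smaller than $\delta$, then $b_j'$ usually equals a value that does not depend on the data.

\begin{theorem}\label{thm:est}
Let Assumption~\ref{ass} hold with $b_j<\infty$ for $j\in J$. There is a constant $\delta_0>0$, depending only on $\mu_+$ and $b_-$, with the following property. Let $b_j'$ be given by \eqref{eq:round} with $\delta\le\delta_0$, and put
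\[
\eta=\frac1N\sum_{j\in J}\E\min\big\{1,\ |\log(\hat b_j/b_j)|/\delta\big\}.
\]
Then statements 1 and 3 of Theorem~\ref{thm:main} hold for every algorithm $\cA$, with
\[
\cB=gM^2(1+\eta N)+\frac{MN}{R}+\delta^2(n+N)+\frac N{n^2}.
\]
\end{theorem}

For fixed $M$, a suitable $\delta$ makes $\cB/N$ tend to zero as $n,N,R\to\infty$, provided that the error in $\log\hat b_j$ is $o_P(\min\{1,\sqrt{N/n}\})$ uniformly over $J$. This is far weaker than $\sqrt n$-consistency. It is also required only for the genes in $J$. Poor estimates for the other genes do not affect the bound.

\subsection{The role of the number of folds}

Increasing $M$ gives the clustering more data, at the price of more exceptional genes. The next result shows that the term $M/N$ in Theorem~\ref{thm:main}(2) has the right order.

\begin{theorem}\label{thm:sharp}
Let $K=2$, and let all entries of $X$ be independent $\mathrm{Poisson}(1)$ variables, so that the benchmark mean squared error is $1$. For each $M$ and $p$ there are algorithms for which, for every $R$ and every gene $j$,
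\[
\liminf_{n\to\infty,\ n\ \mathrm{even}}\E\|W_j\|^2\ \ge\ \frac{M}{8ep}.
\]
\end{theorem}

Thus Algorithm~\ref{alg:rcs} matches the benchmark when $M\ll p$, and it can be far worse when $M\gg p$.

\section{Application to differential expression}\label{sec:de}

We now return to Example~\ref{ex:de}. The results of this section are proved in Appendix~\ref{app:de}.

\subsection{Confidence intervals and false discoveries}

Consider two reported clusters $k$ and $l$, of sizes $n_k$ and $n_l$. The parameter of interest and its estimate are
\[
\theta_j=\frac{S_{kj}}{n_k}-\frac{S_{lj}}{n_l},\qquad \hat\theta_j=\frac{\hat S_{kj}}{n_k}-\frac{\hat S_{lj}}{n_l}.
\]
The quantity $\hat\sigma_{ij}^2=X_{ij}+X_{ij}(X_{ij}-1)/(b_j'+1)$ is unbiased for $\sigma_{ij}^2$ when $b_j'=b_j$. We use the standard error that would be appropriate for groups specified in advance:
\[
\widehat{\mathrm{se}}_j^{\,2}=\frac1{n_k^2}\sum_{i:\hat c_i=k}\hat\sigma_{ij}^2+\frac1{n_l^2}\sum_{i:\hat c_i=l}\hat\sigma_{ij}^2,
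\qquad t_j=\frac{\hat\theta_j-\theta_j}{\widehat{\mathrm{se}}_j}.
\]
We set $t_j=0$ if $\widehat{\mathrm{se}}_j=0$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:calib}
Consider a sequence of problems in the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:est}. The means and the algorithm may change along the sequence. Suppose that $K$ is fixed, that $n\to\infty$, and that $\cB/N\to0$ for $g=1$. Then for each $\pi_0>0$ and each pair $k\ne l$,
\[
\one\{n_k,n_l\ge\pi_0n\}\ \sup_{z\in\mathbb R}\Big|\frac1N\sum_{j\in J}\one\{t_j\le z\}-\Phi(z)\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

With known overdispersion, the conditions are simply $n\to\infty$, $R\to\infty$ and $M/N\to0$. Since there are finitely many pairs, $k$ and $l$ may be chosen after looking at the data. For two clusters that each hold at least a fraction $\pi_0$ of the cells, there are two consequences.

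\emph{Coverage.} The proportion of the intervals $\hat\theta_j\pm\Phi^{-1}(1-\alpha/2)\,\widehat{\mathrm{se}}_j$, $j\in J$, that contain $\theta_j$ tends to $1-\alpha$. This includes genes that are strongly differentially expressed. The statement concerns the realized proportion, so it also holds conditionally on $\hat c$, outside an event of vanishing probability.

\emph{False discoveries.} Apply the Benjamini--Hochberg procedure \citep{bh} at level $\alpha$ to the $p$ values $2\Phi(-|\hat\theta_j|/\widehat{\mathrm{se}}_j)$, and let $N_{\rm rej}$ be the number of rejections. A rejected gene with $\theta_j=0$ satisfies $2\Phi(-|t_j|)\le\alpha N_{\rm rej}/p$. By Theorem~\ref{thm:calib}, the number of such genes in $J$ is at most $\alpha N_{\rm rej}+o_P(N)$. If $J$ contains the null genes, then the false discovery proportion is at most $\alpha+o_P(1)$ whenever a non-vanishing fraction of the genes is rejected.

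\subsection{Estimating the overdispersion without the clusters}

Suppose that $b_j\in[b_-,b_+]$ for $j\in J$, and that $\mu_\pm$ and $b_\pm$ are known. For a probability measure $\nu$ on $[\mu_-,\mu_+]$, let $f_{\nu,b}$ be the mass function of $\int\NB(\mu,b)\,\nu(d\mu)$. The \emph{mixture estimator} of $b_j$ minimizes, over $\nu$ and $b\in[b_-,b_+]$, the $\ell_2$ distance from $f_{\nu,b}$ to the empirical mass function of $X_j$. The \emph{moment estimator} takes $1/\hat b_j$ to be $n\sum_iX_{ij}(X_{ij}-1)/(\sum_iX_{ij})^2-1$, truncated to $[1/b_+,1/b_-]$, with $\hat b_j=b_+$ if $X_j=0$. Neither estimator uses a clustering.

\begin{corollary}\label{cor:b}
Let Assumption~\ref{ass} hold, fix $K$ and $M$, and let $n,N,R\to\infty$. For a suitable sequence $\delta\to0$ in \eqref{eq:round}, the conclusion of Theorem~\ref{thm:calib} holds in each of the following cases.
\begin{enumerate}
\item We use the mixture estimator, and $n=O(N)$. The means are arbitrary.
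\item We use the moment estimator, and each gene in $J$ has the same mean in all cells. The ratio $n/N$ is arbitrary.
\end{enumerate}
\end{corollary}

The first case shows that the circularity described in \citep{hivert} can be avoided when the overdispersion is shared across cells, even if the true clusters cannot be recovered. The second case is what is needed to control false discoveries among genes with constant expression.

\subsection{Matching labels across runs}\label{sec:labels}

The guarantees on inference hold however the clusters are named. For $\hat c$ to be useful, though, a label should mean the same thing in each run. Naming by marker genes within $\cA$ is one option. Here is a generic alternative.

Draw $s$ anchor cells independently and uniformly at random. Record their labels in the full-data clustering $\cA(X)$. In each run, permute the labels so as to agree with the recorded ones on as many anchors as possible. For a fixed labeling $c^*$, let $\err(c)$ be the minimum of $d(c,c^*)$ over permutations of the labels of $c$.

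\begin{proposition}\label{prop:labels}
With this matching rule, Theorem~\ref{thm:calib} remains true if $s$ is fixed or grows slowly enough. Let $e_0=\err(\cA(X))$ and $e_1=\err(\cA(X^{(-1)}))$. If each of the $K$ classes of $c^*$ has at least $\pi_0n$ cells, then
\[
\E\,\err(\hat c)\le\E\,e_1+\PP(e_0+e_1>\pi_0/2)+K!\,e^{-s\pi_0^2/2}.
\]
\end{proposition}

The same argument allows a tuning parameter, such as the number of clusters, to be chosen from a fixed finite grid using all of the data.

\section{Discussion}\label{sec:disc}

For differential expression across many genes, the trade-off between clustering and testing comes from using a single split. It disappears when the splits are averaged, and no assumption on the clustering algorithm is needed.

The results have limits. They concern almost all genes, so they do not give familywise error control, and the few genes that drive a clustering may be among the exceptions. The partition $\hat c$ is assembled from many runs and need not be the output of any one of them. The constants are not optimized, and we have not studied the procedure numerically. The mixture estimator relies on the bounds in Assumption~\ref{ass} and may converge slowly. Theorem~\ref{thm:est} does not cover overdispersion that varies by cell type, or estimators that pool across genes. Finally, we need $R\to\infty$ to obtain normality. We do not know whether a single round of $M$-fold cross-validation gives normal errors for most genes under every algorithm.

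\appendix

\section{Proofs for Section~\ref{sec:method}}\label{app:method}

\subsection{Preliminaries}

Let $f$ be a square-integrable matrix-valued function of independent variables $\xi_1,\ldots,\xi_s$, and let $\E_l$ denote averaging over $\xi_l$ alone. We use Bessel's inequality and the Efron--Stein inequality,
\[
\sum_l\E\big\|\E[f\mid\xi_l]-\E f\big\|^2\ \le\ \E\|f-\E f\|^2\ \le\ \sum_l\E\|f-\E_lf\|^2,
\]
often conditionally. We also use the following fact. If, given a matrix $B$, the entries of a vector $\xi$ are independent and centered with variances at most $v$, then
\begin{equation}\label{eq:iso}
\E\|B\xi\|^2\le v\,\E\|B\|^2.
\end{equation}
Under Assumption~\ref{ass}, each moment of $Z_{ij}$ is bounded by a constant.

Write $A^{(r,m)}=A(c^{(r,m)})$, which has norm $1$, and $Z_{ij}^{(r,m)}=X_{ij}^{(r,m)}-\mu_{ij}/M$. We drop the index $r$ when considering one repetition. Define
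\[
A^{\rm av}=\frac1{RM}\sum_{r,m}A^{(r,m)},\qquad \bar A=\E[A^{(1)}\mid X],\qquad D_j=\frac1R\sum_{r,m}A^{(r,m)}Z_j^{(r,m)}.
\]
Rearranging \eqref{eq:Shat} gives
\begin{equation}\label{eq:W}
W_j=\{A(\hat c)-A^{\rm av}\}Z_j+D_j.
\end{equation}
Given $X$, the repetitions are independent and identically distributed, and the folds within a repetition are exchangeable. This proves statement 1 in Theorems~\ref{thm:main} and~\ref{thm:est}. It also gives
\begin{equation}\label{eq:mc}
\E\|A^{\rm av}-\bar A\|^2\le1/R.
\end{equation}

Let $F_j(y)$ be the expected membership matrix when column $j$ of the training set is replaced by the vector $y$. The expectation is over the splitting of the other columns and over the seed, given $X_{-j}$. Thus $F_j(\cdot)$ depends on the data only through $X_{-j}$, and $\|F_j(y)\|\le1$. Given $X$, the columns are split independently, so $\E[A^{(1)}\mid X,X_j^{(-1)}]=F_j(X_j^{(-1)})$. Bessel's inequality, applied given $X$, yields
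\begin{equation}\label{eq:budget}
\sum_{j\in J}a_j\le1,\qquad\text{where }a_j=\E\big\|F_j(X_j^{(-1)})-\bar A\big\|^2.
\end{equation}

The following lemma reduces statement 3 to two bounds on averaged quantities.

\begin{lemma}\label{lem:round}
Let $\cB\ge N/R+N/n^2$. Suppose that there are matrices $B_j$, each a function of $X_{-j}$, such that for all $\zeta\in(0,1]$,
\begin{equation}\label{eq:hyp}
g\sum_{j\in J}\E\|\bar A-B_j\|^2\le C\cB
\qquad\text{and}\qquad
\sum_{j\in J}\PP\{\|D_j-B_jZ_j\|>\zeta\}\le C\cB/\zeta^2.
\end{equation}
Then statement 3 of Theorem~\ref{thm:main} holds with this $\cB$.
\end{lemma}

\begin{proof}
For a group $G$, let $\bar A_G=\E[\bar A\mid X_{-G}]$, where $X_{-G}$ denotes the columns outside $G$. The Efron--Stein inequality and the optimality of conditional expectation give $\E\|\bar A-\bar A_G\|^2\le\sum_{l\in G}\E\|\bar A-B_l\|^2$. With \eqref{eq:mc} and \eqref{eq:hyp}, this implies
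\begin{equation}\label{eq:close}
\sum_G\sum_{j\in G}\Big(\E\|A^{\rm av}-\bar A_G\|^2+\E\|B_j-\bar A_G\|^2\Big)\le C\cB.
\end{equation}

\emph{The coupling.} Let $\mathcal H$ be generated by $X$, the splits and the runs. The $i$th columns of $\sqrt nA^{\rm av}$ and $\sqrt n\bar A_G$ are probability vectors, which we call $\pi_i$ and $\pi_i^G$. Given $\mathcal H$, the labels $\hat c_i\sim\pi_i$ are independent. Independently over $i$, couple $\hat c_i$ maximally to a label $\tilde c_i^G\sim\pi_i^G$. The law of $\tilde c^G$ given $\mathcal H$ depends only on $X_{-G}$. Hence $\tilde c^G$ is independent of the columns in $G$.

Given $\mathcal H$, the two labels of cell $i$ differ with probability $\tau_i=\|\pi_i-\pi_i^G\|_1/2$. By the Cauchy--Schwarz inequality,
\[
T_G:=\frac1n\sum_i\tau_i^2\le\frac K4\|A^{\rm av}-\bar A_G\|^2.
\]
With $\bar\tau=n^{-1}\sum_i\tau_i$, we have $\E[d(\hat c,\tilde c^G)^2\mid\mathcal H]\le\bar\tau^2+\bar\tau/n\le2T_G+n^{-2}$. Markov's inequality and \eqref{eq:close} now bound the part of \eqref{eq:main} that involves $d$.

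\emph{The errors.} For $j\in G$, equation \eqref{eq:W} gives
\begin{equation}\label{eq:three}
W_j-A(\tilde c^G)Z_j=V_j+(D_j-B_jZ_j)+(B_j-\bar A_G)Z_j,
\end{equation}
where $V_j=\{A(\hat c)-A^{\rm av}-A(\tilde c^G)+\bar A_G\}Z_j$. The second term is controlled by \eqref{eq:hyp}. The third is controlled by \eqref{eq:iso} and \eqref{eq:close}, because $B_j-\bar A_G$ is independent of $Z_j$.

Given $\mathcal H$, we can write $V_j=n^{-1/2}\sum_i\chi_iZ_{ij}$. The vectors $\chi_i$ are independent and centered, with $\E[\|\chi_i\|^2\mid\mathcal H]\le2\tau_i$ and $\|\chi_i\|^2\le8$. Expanding the fourth power gives
\[
\E[\|V_j\|^4\mid\mathcal H]\le12\Big(\frac1n\sum_i\tau_iZ_{ij}^2\Big)^2+\frac{16}{n^2}\sum_i\tau_iZ_{ij}^4.
\]
The event $n^{-1}\sum_iZ_{ij}^8\le1+\max_i\E Z_{ij}^8$ fails with probability at most $C/n^2$, by a fourth-moment bound. On this event, the right side of the display is at most $C(T_G+\sqrt{T_G}/n)\le C(T_G+n^{-2})$. Therefore
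\[
\PP(\|V_j\|>\zeta/3)\le C\zeta^{-4}(\E T_G+n^{-2}).
\]
Summing over $j$ and using \eqref{eq:close} and \eqref{eq:three} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $j\in J$. By Theorem~\ref{thm:nbcs}, the folds $X_j^{(1)},\ldots,X_j^{(M)}$ are independent and identically distributed, and they are independent of $X_{-j}$. Their entries have variances at most $\sigma^2/M$. Let $\E_m$ average over $X_j^{(m)}$, and put
\[
B_j=\E[\bar A\mid X_{-j}],\qquad U^m=F_j(X_j^{(-m)})-B_j.
\]

\emph{Step 1: the influence of gene $j$.} Each $F_j(X_j^{(-m)})$ is at $L^2$ distance $\sqrt{a_j}$ from $\bar A$. So $\E\|U^1-U^2\|^2\le4a_j$. Given $X_{-j}$ and the folds $X_j^{(3)},\ldots,X_j^{(M)}$, the matrices $U^1$ and $U^2$ are independent and identically distributed. Hence
\begin{equation}\label{eq:onefold}
\E\|U^1-\E_2U^1\|^2=\tfrac12\E\|U^1-U^2\|^2\le2a_j.
\end{equation}
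Since $\E[U^1\mid X_{-j}]=0$, the Efron--Stein inequality over the $M-1$ training folds gives $\E\|U^1\|^2\le2(M-1)a_j$. Also $\bar A-B_j=\E[U^1\mid X]$. By \eqref{eq:budget},
\begin{equation}\label{eq:infl}
\sum_{j\in J}\E\|\bar A-B_j\|^2\le2M.
\end{equation}

\emph{Step 2: the average over all splits.} Averaging over the other columns' splits, and using $\sum_mZ_j^{(m)}=Z_j$, we obtain
\[
\E[D_j\mid X]=B_jZ_j+\E[Q_j\mid X],\qquad Q_j=\sum_mU^mZ_j^{(m)}.
\]
By \eqref{eq:iso}, the $M$ diagonal terms of $\E\|Q_j\|^2$ add up to at most $2(M-1)\sigma^2a_j$. For an off-diagonal term,
\[
\E\big\langle U^1Z_j^{(1)},U^2Z_j^{(2)}\big\rangle
=\E\big\langle(U^1-\E_2U^1)Z_j^{(1)},\,(U^2-\E_1U^2)Z_j^{(2)}\big\rangle.
\]
Indeed, each discarded term is linear in $Z_j^{(1)}$ or $Z_j^{(2)}$, with a coefficient that is independent of that centered vector. By the Cauchy--Schwarz inequality, \eqref{eq:iso} and \eqref{eq:onefold}, the off-diagonal term is at most $2\sigma^2a_j/M$. There are $M(M-1)$ such terms. So $\E\|Q_j\|^2\le4M\sigma^2a_j$, and
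\begin{equation}\label{eq:rem}
\sum_{j\in J}\E\big\|\E[D_j\mid X]-B_jZ_j\big\|^2\le4M\sigma^2.
\end{equation}

\emph{Step 3: a single repetition.} Let $L_j=\sum_mA^{(m)}Z_j^{(m)}$. The diagonal terms of $\E\|L_j\|^2$ add up to at most $\sigma^2$. For the term involving folds $1$ and $2$, let $\mathcal F$ be generated by the seeds, all folds of the genes outside $J$, and folds $3,\ldots,M$ of the genes in $J$. Given $\mathcal F$, the matrix $A^{(1)}$ is a function of $(X_l^{(2)})_{l\in J}$, and $A^{(2)}$ is a function of $(X_l^{(1)})_{l\in J}$. These $2N$ columns are independent. Put
\[
H_j^1=\E[A^{(1)}\mid\mathcal F,X_j^{(2)}]-\E[A^{(1)}\mid\mathcal F],\qquad
H_j^2=\E[A^{(2)}\mid\mathcal F,X_j^{(1)}]-\E[A^{(2)}\mid\mathcal F].
\]
We integrate out the columns $l\ne j$ and discard centered terms as in Step 2. This gives
\[
\E\big\langle A^{(1)}Z_j^{(1)},A^{(2)}Z_j^{(2)}\big\rangle=\E\big\langle H_j^1Z_j^{(1)},H_j^2Z_j^{(2)}\big\rangle
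\le\frac{\sigma^2}{2M}\big(\E\|H_j^1\|^2+\E\|H_j^2\|^2\big).
\]
By Bessel's inequality, the sum over $j\in J$ is at most $\sigma^2/M$. Hence $\sum_{j\in J}\E\|L_j\|^2\le\sigma^2(N+M)$. Since $D_j$ is an average of $R$ copies of $L_j$ that are independent given $X$,
\begin{equation}\label{eq:D}
\sum_{j\in J}\E\|D_j\|^2\le\sigma^2(N+M),\qquad
\sum_{j\in J}\E\big\|D_j-\E[D_j\mid X]\big\|^2\le\frac{\sigma^2(N+M)}R.
\end{equation}

\emph{Step 4: conclusion.} The bounds \eqref{eq:infl}, \eqref{eq:rem} and \eqref{eq:D} give \eqref{eq:hyp}. So statement 3 follows from Lemma~\ref{lem:round}.

The first term of \eqref{eq:W} is centered given $\mathcal H$, and its conditional second moment is at most $n^{-1}\sum_iZ_{ij}^2$. Thus $\E\|W_j\|^2\le\sigma^2+\E\|D_j\|^2$. The triangle inequality and \eqref{eq:iso} give $\E\|D_j\|^2\le M\sigma^2$. Together with \eqref{eq:D}, this proves statement 2. \qed

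\subsection{Proof of Theorem~\ref{thm:est}}

We first study a single count that is split with a slightly wrong parameter.

\begin{lemma}\label{lem:wrong}
Let $X\sim\NB(\mu,b)$ with $\mu\le\mu_+$ and $b_-\le b<\infty$. Split $X$ using a fixed $b'$ with $|\log(b'/b)|\le\delta\le\delta_0$, where $\delta_0$ is small enough in terms of $\mu_+$ and $b_-$. Write $T=X^{(1)}$ and $Y=X^{(-1)}$. Then, for every $y$,
\[
|\E[MT\mid Y=y]-\mu|\le C\delta,\qquad\Var(MT\mid Y=y)\le CM.
\]
Moreover, the squared maximal correlation of $X$ and $Y$ is at most $1-1/(2M)$.
\end{lemma}

\begin{proof}
Let $q=\mu/(\mu+b)$, which is bounded away from $1$. The conditional law of $T$ given $Y=y$ has mass function
\[
f(t\mid y)\ \propto\ q^t\,\frac{\Gamma(t+b'/M)}{t!}\,\frac{\Gamma(y+t+b)}{\Gamma(y+t+b')}.
\]
The function $w(x)=(x+b)/(x+b')$ is monotone and takes values in $[e^{-\delta},e^\delta]$. We have
\[
\frac{f(t+1\mid y)}{f(t\mid y)}=q\,w(y+t)\,\frac{t+b'/M}{t+1}.
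\]
So $f(\cdot\mid y)$ lies, in likelihood ratio order, between the two negative binomial laws obtained by replacing $q\,w(y+t)$ with $qe^{-\delta}$ and with $qe^{\delta}$. For small $\delta_0$, these laws have means $b'qe^{\pm\delta}/\{M(1-qe^{\pm\delta})\}$, which are within $C\delta/M$ of $\mu/M$. Their second moments are at most $C/M$. This proves the first two claims.

Next, $f(t\mid y+1)\propto f(t\mid y)\,w(y+t)$, so these two laws are stochastically ordered. Their Wasserstein distance is therefore the difference of their means, which is at most $C\delta/M$. As $X=Y+T$, the map $h\mapsto\E[h(X)\mid Y=\cdot]$ multiplies Lipschitz constants by at most $1+C\delta/M$.

In the other direction, $Y$ given $X=x$ counts the successes in $x$ draws from a P\'olya urn. Each draw is a success with marginal probability $1-1/M$. So the map $h\mapsto\E[h(Y)\mid X=\cdot]$ multiplies Lipschitz constants by at most $1-1/M$.

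For small $\delta_0$, the operator $Ph=\E[\E[h(X)\mid Y]\mid X]$ thus multiplies Lipschitz constants by at most $\kappa=1-1/(2M)$. We finish with a standard argument \citep{ollivier}. The operator $P$ is self-adjoint and nonnegative on $L^2(X)$. For centered Lipschitz $h$ and all $s\ge1$, we have $\E(P^sh)^2\le\kappa^{2s}\,\mathrm{Lip}(h)^2\Var(X)$. So the spectral measure of $h$ is supported in $[0,\kappa]$. Such functions are dense among centered functions, so the norm of $P$ on centered functions is at most $\kappa$. This norm is the squared maximal correlation.
\end{proof}

We use two published facts. First, if the pairs $(X_i,Y_i)$ are independent, then the maximal correlation of the vectors $(X_i)_i$ and $(Y_i)_i$ is the largest of the individual maximal correlations \citep{wits}. Second, an $n\times N$ matrix with independent centered entries bounded by $\delta$ has expected squared operator norm at most a universal constant times $\delta^2(n+N)$ \citep[Theorem 4.4.5]{vershynin}.

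\emph{Step 1: ideal splits.} Condition on the grid offsets $u_j$. Let $b_j^\circ$ be the result of applying \eqref{eq:round} to the true $b_j$. Let $\mathcal G_j=\{b_j'=b_j^\circ\}$, which is determined by $X_j$, and let $\eta_j=\PP(\mathcal G_j^c)$. A randomly shifted grid separates two points with probability at most their distance divided by $\delta$. So the average of $\sum_{j\in J}\eta_j$ over the offsets is at most $\eta N$. All bounds below are linear in the $\eta_j$, and the offsets are independent of $X$. It therefore suffices to prove the theorem conditionally, with $\sum_j\eta_j$ in place of $\eta N$.

For $j\in J$, construct \emph{ideal} splits of $X_j$ with the parameter $b_j^\circ$. On $\mathcal G_j$ use the actual splits, and otherwise draw fresh ones. The pairs of ideal training and test counts are independent over $i$ and $j$, and Lemma~\ref{lem:wrong} applies to each pair. For one fold, write $Y_j$ and $T_j$ for the ideal training and test columns, and put
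\[
B_j=\E[F_j(Y_j)\mid X_{-j}],\qquad U_j=F_j(Y_j)-B_j.
\]

\emph{Step 2: the influence of gene $j$.} The conditional variance of $F_j(Y_j)$ given $X$ is at most $1$. On $\mathcal G_j$ it equals that of $F_j(X_j^{(-1)})$. Hence
\[
\E\|U_j\|^2-\E\|\E[U_j\mid X]\|^2\le a_j+\eta_j.
\]
Lemma~\ref{lem:wrong} and tensorization, applied given $X_{-j}$, show that $\E\|\E[U_j\mid X]\|^2\le\{1-1/(2M)\}\E\|U_j\|^2$. Therefore
\begin{equation}\label{eq:U}
\E\|U_j\|^2\le2M(a_j+\eta_j).
\end{equation}
On $\mathcal G_j$ we have $\bar A-B_j=\E[U_j\mid X]$, and always $\|\bar A-B_j\|\le2$. So $\E\|\bar A-B_j\|^2\le\E\|U_j\|^2+4\eta_j$. By \eqref{eq:budget}, the first bound in \eqref{eq:hyp} holds.

\emph{Step 3: the bias.} Write $MT_{ij}-\mu_{ij}=\xi_{ij}+\beta_{ij}$, where $\beta_{ij}=\E[MT_{ij}\mid Y_{ij}]-\mu_{ij}$. The $\beta_{ij}$ are independent, centered and bounded by $C\delta$. Given $Y_j$, the $\xi_{ij}$ are independent and centered, with variances at most $CM$. Make this decomposition for each $(r,m)$. Let $A_j^{(r,m)}$ be the membership matrix for run $(r,m)$ when its training column $j$ is replaced by the ideal one, with the same seed. On $\mathcal G_j$,
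\[
D_j=\underbrace{\frac1{RM}\sum_{r,m}A^{(r,m)}\beta_j^{(r,m)}}_{=:\Psi_j}
+\underbrace{\frac1{RM}\sum_{r,m}A_j^{(r,m)}\xi_j^{(r,m)}}_{=:\Xi_j}.
\]
For any matrix $A$ of norm $1$, we have $\sum_{j\in J}\|A\beta_j\|^2\le\|\beta\|_{\rm op}^2$, where $\beta$ is the $n\times N$ matrix with columns $\beta_j$. By convexity,
\[
\sum_{j\in J}\E\|\Psi_j\|^2\le C\delta^2(n+N).
\]

\emph{Step 4: the remaining term.} By \eqref{eq:iso}, each summand of $\Xi_j$ has second moment at most $CM$. The repetitions are independent given $X$, so $\E\|\Xi_j-\E[\Xi_j\mid X]\|^2\le CM/R$. Since $\E[MT_j\mid X]=X_j$,
\[
\E[\Xi_j\mid X]=\E[F_j(Y_j)\xi_j\mid X]=B_jZ_j-B_j\E[\beta_j\mid X]+\E[U_j\xi_j\mid X].
\]
By \eqref{eq:iso}, the second term has second moment at most $C\delta^2$. By \eqref{eq:iso} and \eqref{eq:U}, the third has second moment at most $CM^2(a_j+\eta_j)$. Collecting these bounds,
\[
\sum_{j\in J}\E\big[\|D_j-B_jZ_j\|^2\one_{\mathcal G_j}\big]
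\le C\Big\{\delta^2(n+N)+\frac{MN}R+M^2\Big(1+\sum_{j\in J}\eta_j\Big)\Big\}.
\]
Markov's inequality and $\PP(\mathcal G_j^c)=\eta_j$ give the second bound in \eqref{eq:hyp}. Lemma~\ref{lem:round} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $v\in\mathbb R^n$ have half of its entries equal to $n^{-1/2}$ and half equal to $-n^{-1/2}$. Put $H(Y)=\sum_{i,j}v_iY_{ij}$ and $\omega=\sqrt{M/p}$. On input $Y$, the algorithm draws a sign $s$ with mean $\cos(\omega H(Y))$, and it puts cell $i$ in cluster $1$ exactly when $sv_i>0$.

Let $\Delta$ be the first entry of $W_j$ minus the second. By \eqref{eq:W}, $\E[\Delta\mid X]=M\,\E[s\,v^\top Z_j^{(1)}\mid X]$, where $s$ is the sign drawn on $Y=X^{(-1)}$. Now $H(X)=H(Y)+H(X^{(1)})$, and the two summands are independent and symmetric. The addition formula for the sine gives
\[
\E[\Delta\sin(\omega H(X))]=\E[\cos^2(\omega H(Y))]\cdot M\,\E\big[v^\top Z_j^{(1)}\sin(\omega H(X^{(1)}))\big].
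\]
The variable $H(Y)$ is a difference of two independent, identically distributed variables. Its characteristic function is thus nonnegative, and the first factor is at least $1/2$.

As $n\to\infty$, the pair $(v^\top Z_j^{(1)},H(X^{(1)}))$ converges to a centered normal vector with variances $1/M$ and $p/M$ and covariance $1/M$. Second moments are bounded. So the second factor tends to $\omega e^{-\omega^2p/(2M)}=\omega e^{-1/2}$. Hence $\liminf\E\Delta^2\ge M/(4ep)$. Finally, $\Delta^2\le2\|W_j\|^2$. \qed

\section{Proofs for Section~\ref{sec:de}}\label{app:de}

\subsection{Proof of Theorem~\ref{thm:calib}}

The hypothesis implies that $N\to\infty$ and that $\cB/N\to0$ for each fixed $g$. In the setting of Theorem~\ref{thm:est}, it also implies that $\delta\to0$ and $\eta\to0$. Fix $g$, and divide $J$ into groups of size $g$, with one smaller group whose contribution is negligible.

For $j\in G$, let $\tilde n_k$ and $\tilde n_l$ be the sizes of clusters $k$ and $l$ in $\tilde c^G$. If both are at least $\pi_0n/2$, set
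\[
\tilde t_j=\frac{\sum_iw_iZ_{ij}}{(\sum_iw_i^2\sigma_{ij}^2)^{1/2}},\qquad
w_i=\frac{\one\{\tilde c_i^G=k\}}{\tilde n_k}-\frac{\one\{\tilde c_i^G=l\}}{\tilde n_l}.
\]
Otherwise let the $\tilde t_j$ be fresh standard normal variables. Given $\tilde c^G$, the variables $\tilde t_j$, $j\in G$, are independent. By the Berry--Esseen theorem, their distribution functions are uniformly within $O(n^{-1/2})$ of $\Phi$. Averaging over groups, for each $z$,
\begin{equation}\label{eq:ecdf}
\E\Big|\frac1N\sum_{j\in J}\one\{\tilde t_j\le z\}-\Phi(z)\Big|\le g^{-1/2}+o(1).
\end{equation}

Now draw $j$ uniformly from $J$, independently of everything else, and let $G$ be its group. By \eqref{eq:main}, both $W_j-A(\tilde c^G)Z_j$ and $d(\hat c,\tilde c^G)$ tend to zero in probability. In particular $(n_k-\tilde n_k)/n\to0$ in probability, and likewise for $l$. We also have
\[
\frac1n\sum_{i:\hat c_i=k}\hat\sigma_{ij}^2-\frac1n\sum_{i:\tilde c_i^G=k}\sigma_{ij}^2\longrightarrow0\quad\text{in probability}.
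\]
To see this, first replace $b_j'$ by $b_j$, using $1/(b_j'+1)-1/(b_j+1)\to0$ in probability. Next replace $\hat c$ by $\tilde c^G$. This changes the first average by at most $d(\hat c,\tilde c^G)^{1/2}(n^{-1}\sum_i\hat\sigma_{ij}^4)^{1/2}$. Then apply Chebyshev's inequality given $\tilde c^G$.

Observe that $\sqrt n(\hat\theta_j-\theta_j)$ is $n/n_k$ times the $k$th entry of $W_j$ minus $n/n_l$ times the $l$th entry. Moreover, $A(\tilde c^G)Z_j$ is bounded in $L^2$, and $\sigma_{ij}^2\ge\mu_-$. It follows that
\[
\one\{n_k,n_l\ge\pi_0n\}\,(t_j-\tilde t_j)\longrightarrow0\quad\text{in probability}.
\]
Apply \eqref{eq:ecdf} at $z\pm\zeta$, and then let $\zeta\to0$ and $g\to\infty$. This proves convergence at each $z$. The convergence is uniform in $z$ because the empirical distribution function is monotone and $\Phi$ is continuous. \qed

\subsection{Proof of Corollary~\ref{cor:b}}

It suffices to choose $\delta$ so that $\eta\to0$ and $\delta^2(1+n/N)\to0$.

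For the first case, we begin by showing that $f_{\nu,b}$ determines $b$. Its generating function is
\[
\int\{1+\mu(1-z)/b\}^{-b}\,\nu(d\mu).
\]
This is analytic for $\mathrm{Re}\,z<1$, so it is determined there by $f_{\nu,b}$. Since $\nu$ is supported in $[\mu_-,\mu_+]$, the function has exact order $|z|^{-b}$ as $z\to-\infty$.

The set of pairs $(\nu,b)$ is compact, with the weak topology on $\nu$. The map $(\nu,b)\mapsto f_{\nu,b}$ is continuous into $\ell_2$ by Scheff\'e's lemma. So for each $\zeta>0$ there is a $\zeta'>0$ such that $\|f_{\nu,b}-f_{\nu',b'}\|\le\zeta'$ implies $|\log(b/b')|\le\zeta$.

Let $\nu_j$ be the empirical law of $\mu_{1j},\ldots,\mu_{nj}$. The empirical mass function of $X_j$ has mean $f_{\nu_j,b_j}$ and expected squared $\ell_2$ error at most $1/n$. The fitted mixture is within twice this error of $f_{\nu_j,b_j}$. Thus $\log(\hat b_j/b_j)\to0$ in probability, uniformly over the model. If $\delta\to0$ slowly enough, then $\eta\to0$. Since $n=O(N)$, we also have $\delta^2(1+n/N)\to0$.

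For the second case, the moment estimator is a locally Lipschitz function of two sample means, followed by truncation. Hence $\E|\log(\hat b_j/b_j)|=O(n^{-1/2})$, uniformly over $J$. Take $\delta=n^{-1/2}\min(n,N)^{1/4}$. Then $\eta=O(\min(n,N)^{-1/4})$ and $\delta^2(1+n/N)\le n^{-1/2}+N^{-1/2}$. \qed

\subsection{Proof of Proposition~\ref{prop:labels}}

Condition on the anchors. For each of the $K^s$ possible vectors of recorded labels, running $\cA$ and then matching to that vector is a clustering algorithm. Theorem~\ref{thm:calib} holds along every sequence of algorithms, so its convergence is uniform over algorithms. A union bound makes it simultaneous over the $K^s$ vectors, and hence valid for the one that is recorded. A diagonal argument allows $s\to\infty$ slowly.

For the accuracy bound, relabel $c^*$ so that $d(\cA(X),c^*)=e_0$. Consider a run with $e_0+e_1\le\pi_0/2$. Under its best permutation, it is within distance $e_0+e_1$ of $\cA(X)$. Under any other permutation, it is at distance at least $2\pi_0-e_0-e_1$, because a nontrivial permutation moves at least two classes of $c^*$. The two distances differ by at least $\pi_0$.

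The anchors are independent of $\cA(X)$ and of the unmatched run. By Hoeffding's inequality and a union bound, the best permutation is selected except with probability at most $K!\,e^{-s\pi_0^2/2}$. Finally, by Step 3 of Algorithm~\ref{alg:rcs}, $\E\,d(\hat c,c^*)$ equals the expected distance from one matched run to $c^*$. \qed

\end{document}
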